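\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\clK}{{\cal K}}
\newcommand{\clR}{{\cal R}}

\begin{document}

\begin{frontmatter}

\title{Survival of ultra-slow diffusion in a three dimensional cylindrical comb with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distribution of the displacement along the backbone of a three dimensional cylindrical comb, for an arbitrary waiting time law in the discs and for finite or infinite disc radius. One closed formula approximates this distribution in $L^1$. The error is at most an absolute constant divided by the logarithm of the explored disc area, and this rate is attained. We also obtain the mean squared displacement (MSD) uniformly in all parameters and, for infinite discs, all moments. For infinite subdiffusive discs with exponent $\alpha$, the known MSD $\sim t^{1-\alpha}\ln t$ is produced by a vanishing fraction of the particles. Almost every trajectory remains ultra-slow and spreads as $(\ln t)^{1/(2\alpha)+o(1)}$. No waiting time law gives the bulk of the particles a power law width when the discs are infinite.
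\end{abstract}

\end{frontmatter}

\section{Introduction}

Combs are among the simplest structures in which geometry produces anomalous transport \cite{WH,AB}. A particle advances only while it is in the backbone, so its displacement is governed by the returns from the side branches. Two dimensional branches are the marginal case, in which the MSD grows as $\ln t$ \cite{Forte}.

Iomin and M\'endez \cite{IM} derived this law from a Fokker-Planck equation for a backbone with attached discs. They found normal diffusion at long times for finite discs, and an MSD $\sim t^{1-\alpha}\ln t$ for infinite subdiffusive discs. They concluded that either change destroys ultra-slow diffusion. Dzhanoev and Sokolov \cite{DS} gave the backbone a finite radius, which is needed because planar Brownian motion never returns to a point. They also identified the random walk behind the law $t^{1-\alpha}\ln t$. It has a \emph{non-rejuvenating} junction: axial steps do not reset the transverse waiting time. For a \emph{rejuvenating} junction they found that the MSD stays logarithmic. Langevin and random walk descriptions were developed in Refs.~\cite{MIHC,IMH}. In these works the type of transport is read off from the asymptotics of the MSD.

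In this paper we determine the whole probability distribution function (pdf) $P_1(x,t)$ of the axial position of the non-rejuvenating walk. In dimensionless variables the backbone is the cylinder $r<1$, where $r^2=y^2+z^2$, and its axial diffusion coefficient is one. The discs have a reflecting rim at $r=R\le\infty$. The particle starts at the junction, $x=0$, $r=1$. Transverse diffusion has a coefficient $D$ and a memory kernel $\clK$. We assume only that
\begin{equation}\label{phi}
\phi(s)\equiv\frac{s}{D\tilde\clK(s)}=bs+\int_0^\infty(1-e^{-sv})\,\nu(dv)
\end{equation}
is unbounded, with $b\ge0$ and a measure $\nu\ge0$. Such kernels describe diffusion limits of continuous time random walks \cite{MS}. They include normal, fractional, tempered and distributed order diffusion. A tilde denotes the Laplace transform in time, and a bar the Fourier transform in $x$. Put
\[
U(t)=\frac1{\phi(1/t)},\qquad \ell=\tfrac14\ln\min\{U(t),R^2\},\qquad
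m(t)=b+\int_0^\infty\min(v,t)\,\nu(dv).
\]
Thus $\min\{U,R^2\}$ measures the explored area of a disc, and $m$ is a truncated mean waiting time. Let $\clR(\mu,t)$ be the relaxation function with Laplace transform $\phi(s)/[s(\phi(s)+\mu)]$, and define a pdf $P_*$ by
\begin{equation}\label{Pstar}
\bar P_*(k,t)=\frac1{1+\ell\phi(k^2)}\;
\clR\left(\frac{\phi(k^2)}{R^2[1+\ell\phi(k^2)]},\,t\right).
\end{equation}
The second factor equals one for $R=\infty$.

Our main result is the following. \textit{There are absolute constants $C$ and $\ell_0$ such that, for every kernel (\ref{phi}) and all $R$ and $t$ with $\ell\ge\ell_0$,}
\begin{gather}
\int_{-\infty}^\infty|P_1(x,t)-P_*(x,t)|\,dx\le\frac C\ell\,,\label{main}\\
\Big|\av{x^2(t)}-\frac{2t}{R^2}-2\ell\, m(t)\Big|\le C\,m(t)\,.\label{MSD}
\end{gather}
Eq.~(\ref{MSD}) contains the three growth laws of Ref.~\cite{IM} and the crossovers between them. Eq.~(\ref{main}) shows that the MSD can be misleading. For $\phi=s^\alpha$ and $R=\infty$, the width of $P_*$ is of order $(\ln t)^{1/(2\alpha)}$, so ultra-slow diffusion survives. For infinite discs we also find all moments, Eq.~(\ref{moments}), and for $\phi=s^\alpha$ the pdf with vanishing relative error out to arbitrarily large $x$, Eq.~(\ref{pointwise}). The analogue of (\ref{main}) for the rejuvenating junction is a corollary.

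The analysis uses the theory of occupation times. For normal diffusion and $R=\infty$, the weak limit behind (\ref{Pstar}) is the exponential law of Kallianpur and Robbins \cite{KR}. The decomposition into two independent subordinators is classical \cite{Wat,PY}. Yamato \cite{Yam} extended it to processes with random waiting times and proved weak limit theorems on several scales under regular variation. The weak limit for $\phi=s^\alpha$, $R=\infty$ is of that kind. For normal diffusion in a bounded domain, Grebenkov \cite{Gre} approximated the encounters with a small target by means of the principal eigenvalue, an idea that we use in Sec.~\ref{sec:FD}. Separate scalings of typical and rare occupation times appear in Ref.~\cite{SB}. The estimates (\ref{main}), (\ref{MSD}) and (\ref{moments}) differ from these results in that they hold at finite times, need no regular variation, and have constants independent of the kernel.

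Below, $\ell\ge\ell_0$ with $\ell_0$ large. In Secs.~\ref{sec:model}--\ref{sec:FD} the constants $c,C>0$ and those implied by $O(\cdot)$ are absolute unless they carry a subscript. We often use that $U,R^2\ge e^{4\ell}$.

\section{Dynamics in a cylindrical comb: a backbone of finite radius}\label{sec:model}

Let $\rho(u)$ be the radial part of planar Brownian motion with generator $\Delta=\partial_y^2+\partial_z^2$, reflected at $R$, with $\rho(0)=1$. Let $S$ be a subordinator (an increasing L\'evy process) with exponent $\phi$, that is, $\av{e^{-sS(u)}}=e^{-u\phi(s)}$. Let $B$ be Brownian motion with pdf $g(x,\tau)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$. These three processes are independent. The operational time is $u_t=\inf\{u:S(u)>t\}$, and $\clR(\mu,t)=\av{e^{-\mu u_t}}$. The continuum form of the walk of Refs.~\cite{DS,MIHC} is
\begin{equation}\label{walk}
r(t)=\rho(u_t),\qquad T_t=\int_0^t\mathbf 1\{r(t')<1\}\,dt',\qquad x(t)=B(T_t).
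\end{equation}
In particular, $\bar P_1(k,t)=\av{e^{-k^2T_t}}$.

The Fokker-Planck equation of this walk is the generalized Feynman-Kac equation \cite{TCB,CB}
\begin{equation}\label{FK}
s_k\bar{\tilde P}=D\Delta\big[\tilde\clK(s_k)\bar{\tilde P}\big]+\bar P_0,\qquad s_k=s+k^2\mathbf 1\{r<1\}.
\end{equation}
The equation of Ref.~\cite{IM}, written for the same backbone, has $\tilde\clK(s)$ in place of $\tilde\clK(s_k)$. For normal diffusion the two are identical. For any kernel they agree at $k=0$, and both give $\partial_t\av{x^2}=2\Prob\{r(t)<1\}$. Hence Eq.~(\ref{MSD}) holds for both. With memory their higher moments differ (see Sec.~\ref{sec:AD}), and our statements beyond the MSD refer to the walk (\ref{walk}). The proofs use only (\ref{walk}).

\subsection{Excursions in the Laplace domain}

Let $n(u)$ be the local time of $\rho$ at $r=1$. Let $\sigma_b(l)$ and $\sigma_d(l)$ be the operational times spent in $r<1$ and in $r>1$ before $n$ exceeds $l$. We use the following fact about one dimensional diffusions \cite{PY}. The processes $\sigma_b$ and $\sigma_d$ are independent subordinators. Their exponents are a common multiple of $|f'(1)|/f(1)$, where $f$ solves $\Delta f=\lambda f$ with the boundary condition of the respective side.

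We normalize $n$ so that the multiple is $2$. With $a=\sqrt\lambda$, the two solutions are $I_0(ar)$ and $K_0(ar)+I_0(ar)K_1(aR)/I_1(aR)$. The exponents $\chi_b$, $\chi_d$ and $\chi=\chi_b+\chi_d$ therefore satisfy
\begin{align}
\chi_b(\lambda)&=\frac{2aI_1(a)}{I_0(a)}=\sum_{i\ge1}\frac{4\lambda}{\lambda+j_i^2}\le\lambda,\label{chib}\\
\frac1{\chi(\lambda)}&=\frac{I_0(a)}2\Big[K_0(a)+I_0(a)\frac{K_1(aR)}{I_1(aR)}\Big].\label{chi}
\end{align}
Here $j_i>1$ are the zeros of the Bessel function $J_0$, with $\sum4/j_i^2=1$, and (\ref{chi}) uses the Wronskian $a(I_0K_1+I_1K_0)=1$. Since $K_1/I_1$ decreases,
\begin{equation}\label{log}
1/\chi(\lambda)=\tfrac14\ln(1/\lambda)+O(1)\qquad\text{for }\ 1/(2R^2)\le\lambda\le1 .
\end{equation}
By (\ref{chib}), the same estimate holds for $1/\chi_d$ at small $\lambda$ in this range.

Let $H_b(l)$ and $H_d(l)$ be the corresponding physical times. Given $\rho$, they are increments of $S$ over disjoint sets of lengths $\sigma_b(l)$ and $\sigma_d(l)$. So they are independent subordinators, with exponents
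\[
\Phi_b(s)=\chi_b(\phi(s))\le\phi(s),\qquad \Phi_d(s)=\chi_d(\phi(s)).
\]
These exponents are unbounded and sublinear. Hence $H_b$ and $H_d$ increase strictly and have continuous distributions.

Let $M_\tau$ be the first passage time of $H_b$ over $\tau$, and $N_v$ that of $H_d$ over $v$. The occupation time first exceeds $\tau$ at the instant $\tau+H_d(M_\tau)$. This is Williams' formula \cite{Wat}, and it gives, for $0<\tau<t$,
\begin{equation}\label{Will}
\Prob\{T_t>\tau\}=\Prob\{M_\tau<N_{t-\tau}\}=\Prob\{H_b(N_{t-\tau})>\tau\}.
\end{equation}
A subordinator with exponent $\Phi$ passes an independent exponential level of rate $s$ at an exponential time of rate $\Phi(s)$. Transforming (\ref{Will}) in $\tau$ and $t-\tau$ thus yields the exact solution
\begin{equation}\label{exact}
\bar{\tilde P}_1(k,s)=\frac{\Phi_b(s+k^2)/(s+k^2)+\Phi_d(s)/s}{\Phi_b(s+k^2)+\Phi_d(s)}\,.
\end{equation}
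To obtain bounds that are uniform in $R$ and $\phi$, we work in the time domain instead of inverting this formula.

\subsection{Estimates in the time domain}

Let $Y$ be a subordinator with exponent $\Phi$, and let $N$ be its passage time over $v$. Markov's inequality, applied to $e^{-Y(l)/v}$ and to $1-e^{-Y(l)/v}$, gives
\begin{equation}\label{pass}
\begin{split}
\Prob\{N>l\}&\le\Prob\{Y(l)\le v\}\le e^{1-l\Phi(1/v)},\\
\Prob\{N<l\}&\le\Prob\{Y(l)>v\}\le2l\,\Phi(1/v).
\end{split}
\end{equation}
Consequently, $N\Phi(1/v)$ has mean between $1/4$ and $e$. Its second moment and the mean modulus of its logarithm are at most $C$.

Next let $q(u)=\Prob\{\rho(u)<1\}$. The Neumann heat kernel of the unit disc at time $u$ differs from $1/\pi$ by at most $C/u$. This follows from the standard upper bound for $u\le1$ and from the spectral gap for $u\ge1$ \cite{Dav}. By scaling, or from the Gaussian kernel if $R=\infty$,
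\begin{equation}\label{q}
|q(u)-R^{-2}|\le\min(1,C/u).
\end{equation}
Eq.~(\ref{pass}) gives $\Prob\{u_t<u\}\le2u/U$. Therefore
\begin{equation}\label{inside}
\Prob\{r(t)\le1\}=\av{q(u_t)}\le R^{-2}+C\,U^{-1}\ln U\le C/\ell .
\end{equation}

Let $d[\cdot,\cdot]$ be the total variation distance between the laws of two random variables, which is half the $L^1$ distance between their pdfs. The next inequality is what makes our constants independent of the kernel.

\textit{Let $Y$ be a strictly increasing subordinator independent of $B$, and let $0<\xi\le\xi'$ be random. Assume either that $(\xi,\xi')$ is independent of $(Y,B)$, or that $\xi=\inf\{l:Y(l)+Q(l)>t\}$, where $Q$ is nondecreasing and $(Q,\xi')$ is independent of $(Y,B)$. Then}
\begin{equation}\label{smooth}
d\big[B(Y(\xi)),B(Y(\xi'))\big]\le\av{1-\xi/\xi'}.
\end{equation}

To prove this, note that $g(x,\tau')\ge(\tau/\tau')g(x,\tau)$ for $\tau\le\tau'$. So the left side is at most $\av{1-Y(\xi)/Y(\xi')}$. Condition on $(\xi,\xi')$ in the first case and on $(Q,\xi')$ in the second. Put $l_i=i\xi'/n$ and $y_i=Y(l_{i+1})-Y(l_i)$ for $0\le i<n$. Let $A_i$ be the event $l_i>\xi$ in the first case and the event $Y(l_i)+Q(l_i)>t$ in the second. Let $\xi_n$ be the first $l_i$ at which $A_i$ occurs, or $\xi'$ if there is none. Then $\xi\le\xi_n\le\xi+\xi'/n$.

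For fixed $y_i,\dots,y_{n-1}$, the indicator of $A_i$ is a nondecreasing function of $Y(l_i)$, and $y_i/Y(\xi')$ is a decreasing function of it. Their covariance is thus nonpositive. Also $\av{y_i/Y(\xi')}=1/n$ by symmetry. Hence
\[
\Big\langle1-\frac{Y(\xi_n)}{Y(\xi')}\Big\rangle
=\sum_i\Big\langle\frac{\mathbf 1_{A_i}\,y_i}{Y(\xi')}\Big\rangle
\le\frac1n\sum_i\Prob(A_i)=\Big\langle1-\frac{\xi_n}{\xi'}\Big\rangle .
\]
Since $Y$ is right continuous, the limit $n\to\infty$ proves (\ref{smooth}).

We need two consequences. Let $G_n=e_1+\dots+e_n$ be a sum of independent unit exponential variables. For a random integer $J\ge0$ put
\[
X(\gamma,J)=B\big(S'(\gamma G_{1+J})\big),
\]
where $S'$ is a copy of $S$, and $B$, $S'$, $(e_i)$, $J$ are independent. Let $J_\mu$ be, given $u_t$, a Poisson variable with mean $\mu u_t$. Each $e_i$ contributes a factor $1/[1+\gamma\phi(k^2)]$ to the characteristic function. Therefore \textit{$P_*$ is the pdf of $X(\ell,J_{\mu_*})$, where $\mu_*=1/(R^2\ell)$.}

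The first consequence is
\begin{equation}\label{param}
d\big[X(\gamma,J_\mu),X(\gamma',J_{\mu'})\big]\le|\ln(\gamma/\gamma')|+|\ln(\mu/\mu')|.
\end{equation}
The change of $\gamma$ follows directly from (\ref{smooth}), for any $J$. For $\mu<\mu'$, obtain $J_\mu$ from $J_{\mu'}$ by independent thinning. Then
$\av{1-G_{1+J_\mu}/G_{1+J_{\mu'}}}=\av{(J_{\mu'}-J_\mu)/(1+J_{\mu'})}\le1-\mu/\mu'$, and (\ref{smooth}) applies again.

The second consequence removes the inner structure of the backbone:
\begin{equation}\label{thin}
d\big[B(H_b(\gamma G_{1+J})),X(\gamma,J)\big]\le2/\gamma ,
\end{equation}
where $H_b$ is independent of the other variables. Indeed, $\sigma_b(\gamma e_1)$ has Laplace transform $1/[1+\gamma\chi_b(\lambda)]$. By (\ref{chib}) the denominator is a complete Bernstein function, and the reciprocal of such a function is a Stieltjes function \cite[Theorem 7.3]{SSV}. As the transform equals $1$ at zero and vanishes at infinity, it has the form $\av{(1+\lambda\Theta)^{-1}}$ with a random $\Theta>0$. It is analytic for $|\lambda|<1/(\gamma+1)$, because $|\chi_b(\lambda)|\le|\lambda|/(1-|\lambda|)$. Its Taylor coefficients are, up to sign, the moments of $\Theta$. Thus
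\begin{equation}\label{Theta}
\sigma_b(\gamma e_1)\overset{\rm law}{=}\Theta e_1,\qquad \Theta\le\gamma+1,\qquad\av\Theta=\gamma ,
\end{equation}
with $\Theta$ independent of $e_1$. It follows that $H_b(\gamma G_{1+J})$ has the law of $S'(\sum_{i\le1+J}\Theta_ie_i)$, with independent copies $\Theta_i$. Both $\sum\Theta_ie_i$ and $\gamma G_{1+J}$ are at most $(\gamma+1)G_{1+J}$, and their ratios to it have mean $\gamma/(\gamma+1)$. Two applications of (\ref{smooth}) give (\ref{thin}).

\section{Comb dynamics far from the rim: Ultra-slow spreading}\label{sec:ID}

\subsection{The distribution}

Here we prove (\ref{main}) for $U\le R^2$, which includes infinite discs. The axial motion is stopped by the first excursion into the disc that lasts longer than $t$.

Let $\Pi$ be the jump measure of $H_d$. By concavity, $\phi(1/t)$ and $\phi(1/2t)$ both lie in $[1/(2U),1/U]$. By (\ref{log}), $\Phi_d(1/t)$ and $\Phi_d(1/2t)$ are then both equal to $1/\ell+O(\ell^{-2})$. Their difference is
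\[
\int_0^\infty\big(e^{-v/2t}-e^{-v/t}\big)\,\Pi(dv)=O(\ell^{-2}).
\]
The integrand is at least $cv/t$ for $v\le t$, and at least $ce^{-v/t}$ for $v>t$. In particular it dominates $c\,|1-e^{-v/t}-\mathbf 1\{v>t\}|$. Hence
\begin{equation}\label{jumps}
\int_{(0,t]}v\,\Pi(dv)\le\frac{Ct}{\ell^2},\qquad
\gamma\equiv\frac1{\Pi(t,\infty)}=\ell+O(1).
\end{equation}

Let $\zeta$ be the first $l$ at which $H_d$ jumps by more than $t$. It is exponential with mean $\gamma$. Let $V=H_d(\zeta-)$ be the time spent in the disc before this jump. The pair $(\zeta,V)$ is independent of $H_b$, and (\ref{jumps}) gives
\begin{equation}\label{V}
\av{V\,|\,\zeta}\le Ct\zeta/\ell^2 .
\end{equation}
If $H_b(\zeta)+V<t$, the long excursion covers the instant $t$, and $T_t=H_b(\zeta)$. By (\ref{pass}) and (\ref{V}), the opposite event has probability at most
\[
\Prob\{H_b(\zeta)>t/2\}+\Prob\{V\ge t/2\}\le4\gamma/U+C\gamma/\ell^2\le C/\ell .
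\]
Eqs.~(\ref{thin}) and (\ref{smooth}) now give $d[x(t),X(\ell,0)]\le C/\ell$. Finally,
$\Prob\{J_{\mu_*}\ne0\}\le\mu_*\av{u_t}\le eU/(R^2\ell)\le e/\ell$.
This proves (\ref{main}) for $U\le R^2$.

The rate is attained for every kernel when $R=\infty$. In this case $\ell(t)\to\infty$ and $0\le\ell(2t)-\ell(t)\le\frac14\ln2$, so $\Phi_d$ varies slowly at zero. For fixed $k\neq0$ and $s\to0$, expression (\ref{exact}) is asymptotic to $\Phi_d(s)/[s\Phi_b(k^2)]$. Since $\bar P_1$ decreases in $t$, the Tauberian theorem \cite[XIII.5]{Fel} gives $\ell\bar P_1\to1/\Phi_b(k^2)$. On the other hand, $\ell\bar P_*\to1/\phi(k^2)$. As $\chi_b(\lambda)=\lambda-\lambda^2/8+\dots$, the difference of these limits tends to $1/8$ as $k\to0$. Therefore
\[
\liminf_{t\to\infty}\ \ell\int|P_1-P_*|\,dx\ge\tfrac18 .
\]

Can some kernel give the bulk a power law width when $R=\infty$? It cannot: \textit{for every kernel and every $\epsilon>0$,}
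\begin{equation}\label{nogo}
\liminf_{t\to\infty}\Prob\{|x(t)|>t^\epsilon\}=0 .
\end{equation}
We may take $\epsilon<1/2$. The truncation inequality for characteristic functions and (\ref{main}) give
\[
\Prob\{|x(t)|>x\}\le\frac x2\int_{-2/x}^{2/x}(1-\bar P_1)\,dk\le\frac{2\ln U(t)}{U(x^2)}+\frac C\ell .
\]
If (\ref{nogo}) failed, $\ln U(t)/U(t^{2\epsilon})$ would stay above a positive constant. Since $U\to\infty$, we would have $U(t)\ge U(t^{2\epsilon})^{1/\epsilon}$ for all large $t$. Then $\ln U(t)/\ln t$ would at least double under each step $t\mapsto t^{1/(2\epsilon)}$. This contradicts the bound $U(t)\le tU(1)$ for $t\ge1$, which follows from the concavity of $\phi$.

\subsection{The moments}

Let $R=\infty$, and let $Z=S'(\ell e_1)$, so that $\av{e^{-sZ}}=1/[1+\ell\phi(s)]$. We show that \textit{for every $p>0$, uniformly in the kernel,}
\begin{equation}\label{moments}
\av{|x(t)|^{2p}}=\frac{4^p\,\Gamma(p+\frac12)}{\sqrt\pi}\av{T_t^p},\qquad
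\av{T_t^p}=\av{\min(Z,t)^p}\,[1+O_p(1/\ell)].
\end{equation}
The first relation is a Gaussian integral. For the second, given a subordinator $Y$, put $W_Y(l)=\av{\min(Y(l),t)^p}$ and
\[
F_Y(\gamma)=\av{W_Y(\gamma e_1)}=\int_0^\infty e^{-l/\gamma}\,dW_Y(l).
\]
Splitting $Y(2l)$ into two increments gives $W_Y(2l)\le c_pW_Y(l)$ with $c_p=2^{p+1}$. Since $ve^{-v}\le e^{-v/2}$, we get $\gamma F_Y'(\gamma)\le F_Y(2\gamma)\le c_pF_Y(\gamma)$. Thus
\begin{equation}\label{doubling}
(\gamma_1/\gamma_2)^{c_p}\le F_Y(\gamma_1)/F_Y(\gamma_2)\le1\qquad\text{for }\gamma_1\le\gamma_2 .
\end{equation}

If the long excursion has begun by time $t$, then $T_t=H_b(\zeta)$. Otherwise $t-V\le T_t\le H_b(\zeta)$. In both cases
\[
(1-V/t)_+\min(H_b(\zeta),t)\le T_t\le\min(H_b(\zeta),t).
\]
Raise this to the power $p$ and average, using $(1-v)_+^p\ge1-(p+1)v$, Eq.~(\ref{V}), and
$\av{\zeta W_{H_b}(\zeta)}\le2\gamma F_{H_b}(2\gamma)\le2c_p\gamma F_{H_b}(\gamma)$. The result is
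\[
\av{T_t^p}=F_{H_b}(\gamma)\,[1+O_p(1/\ell)].
\]
By (\ref{Theta}), $F_{H_b}(\gamma)=\av{F_S(\Theta)}$. By (\ref{doubling}) and Jensen's inequality, the ratio of this quantity to $F_S(\gamma+1)$ lies between $[\gamma/(\gamma+1)]^{c_p}$ and $1$. One more use of (\ref{doubling}) replaces $\gamma+1$ by $\ell$ and proves (\ref{moments}).

\section{Comb dynamics with finite discs: Transition to a linear MSD}\label{sec:FD}

\subsection{The distribution}

Now let $U>R^2$, so that $\ell=\frac12\ln R$. The particle may return from the rim many times, and we must show that the errors do not accumulate.

Let $\mu_i$ and $h_i$ be the eigenvalues and orthonormal radial eigenfunctions of $-\Delta$ in the annulus $1<r<R$, with $h_i(1)=0$ and $h_i'(R)=0$. Put $a_i=\pi^{-1}(\int h_i\,dy\,dz)^2$, so that $\sum a_i=R^2-1$. The outer solution of $\Delta f=\lambda f$ with $f(1)=1$ is $f=1-\lambda(\lambda-\Delta)^{-1}1$. The divergence theorem gives
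\begin{equation}\label{spectral}
\chi_d(\lambda)=\frac\lambda\pi\int f\,dy\,dz=\sum_{i\ge1}\frac{a_i\mu_i\lambda}{\lambda+\mu_i}.
\end{equation}

Write $\mu=\mu_1$ and $h=h_1/h_1(R)$. The function $h$ is positive for $r>1$ and satisfies $rh'(r)=\mu\int_r^Rr'h(r')\,dr'$. So it increases, $rh'\le\mu R^2/2$, and
\begin{equation}\label{ground}
0\le1-h(r)\le\tfrac12\mu R^2\ln(R/r).
\end{equation}
Setting $r=1$ bounds $\mu$ from below. The Rayleigh quotient of $\ln r$ bounds it from above, because $\int_1^Rr\ln^2r\,dr\ge\frac12R^2(\ln^2R-\ln R)$. Together these give
\begin{equation}\label{mu}
\frac1{R^2\ell}\le\mu\le\frac1{R^2(\ell-\frac12)},\qquad
\sum_{i\ge2}a_i\le\frac1\pi\int(1-h)^2\,dy\,dz\le\frac{CR^2}{\ell^2},
\end{equation}
where the last step uses (\ref{ground}). Let $\chi_1$ be the first term of (\ref{spectral}). From (\ref{chib}) and (\ref{mu}),
\begin{equation}\label{onemode}
\gamma\equiv\frac1{a_1\mu}=\ell+O(1),\qquad
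0\le\frac{\chi(\lambda)}{\chi_1(\lambda)}-1\le\frac C{\ell^2}\Big(1+\frac\lambda\mu\Big).
\end{equation}

The exponent $\chi_1$ describes jumps that occur at rate $1/\gamma$ and have exponential sizes of mean $1/\mu$. The passage time $n_1(u)$ of this subordinator over $u$ has the law of $\gamma G_{1+J}$, where $J$ is Poisson with mean $\mu u$.

By (\ref{spectral}), $H_d$ can be realized as the sum of a subordinator with exponent $\chi_1(\phi(s))$ and an independent one. Let $\zeta$ now be the passage time of the first summand over $t$. It is independent of $H_b$ and has the law of $n_1(u_t)$, that is, of $\gamma G_{1+J_\mu}$. The true local time $L=n(u_t)$ is the passage time of $H_b+H_d$ over $t$, so $L\le\zeta$. Moreover, $T_t=H_b(L)$ whenever $r(t)>1$. Eq.~(\ref{inside}), the second case of (\ref{smooth}), and the inequality $1-L/\zeta\le\ln\zeta-\ln L$ give
\begin{equation}\label{reduce}
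d\big[x(t),B(H_b(\zeta))\big]\le\frac C\ell+\av{\delta(u_t)},\qquad
\delta(u)=\av{\ln n_1(u)}-\av{\ln n(u)}\ge0 .
\end{equation}
The logarithms are integrable by (\ref{pass}). The function $\delta$ does not involve the kernel.

At an exponential level of rate $1/u$, the variables $n$ and $n_1$ are exponential with rates $\chi(1/u)$ and $\chi_1(1/u)$. Hence
\[
\frac1u\int_0^\infty e^{-u'/u}\delta(u')\,du'=A(u)\equiv\ln\frac{\chi(1/u)}{\chi_1(1/u)} .
\]
To turn this average into a pointwise bound, we use $\av{\ln G_{n+1}}-\av{\ln G_n}=1/n$, which yields
\[
\frac d{du}\av{\ln n_1(u)}=\frac{1-e^{-\mu u}}u .
\]
Put $\kappa=\min(1,\mu u)$ and let $0<\epsilon\le1/2$. Since $\av{\ln n(u)}$ increases, we have $\delta(u)\le\delta(u')+2\epsilon\kappa$ for $(1-\epsilon)u\le u'\le u$. Averaging over these $u'$ and using $\delta\ge0$ gives
\begin{equation}\label{delta}
\delta(u)\le eA(u)/\epsilon+2\epsilon\kappa .
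\end{equation}

For $u\ge R^2$ we have $\kappa\ge1/\ell$, and (\ref{onemode}) gives $A(u)\le C/(\ell^2\kappa)$. The choice $\epsilon=1/(2\ell\kappa)$ yields $\delta(u)\le C/\ell$.

For $u<R^2$ take $\epsilon=1/2$. Here $\kappa\le C/\ell$ and $1/\chi_1(1/u)=\gamma(1+\mu u)=\ell+O(1)$. If $u\ge R$, Eq.~(\ref{log}) reads $1/\chi(1/u)=\ell-\frac14\ln(R^2/u)+O(1)\ge\ell/3$. If $u<R$, concavity gives $\chi(1/u)\le(R/u)\chi(1/R)$. Collecting the three ranges, we obtain
\[
\delta(u)\le\frac C\ell+\frac C\ell\ln\frac{R^2}u\,\mathbf 1\{u<R^2\}
+C\Big(1+\ln\frac Ru\Big)\mathbf 1\{u<R\}.
\]
The last two terms are nonincreasing in $u$, and $\Prob\{u_t<u\}\le2u/R^2$. So their averages are at most $2/R^2$ times their integrals over $u>0$. Thus $\av{\delta(u_t)}\le C/\ell+C/R\le C/\ell$.

It remains to apply (\ref{thin}) to $B(H_b(\zeta))$ in (\ref{reduce}), and to replace $(\gamma,\mu)$ by $(\ell,\mu_*)$ using (\ref{param}), (\ref{mu}) and (\ref{onemode}). Each step costs $O(1/\ell)$. This completes the proof of (\ref{main}).

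The rejuvenating junction follows at once. When one kernel acts in all directions, the position is that of the comb with $\phi(s)=s$, taken at the independent time $u_t$ \cite{DS}. Given $u_t$, that comb has the parameter $\ell'=\frac14\ln\min(u_t,R^2)$. By (\ref{pass}), $\av{|\ell'-\ell|}\le C$, so the event $|\ell'-\ell|>\ell/2$ has probability $O(1/\ell)$. Outside this event, apply (\ref{main}) and then (\ref{param}), conditionally on $u_t$, at a total cost $C(1+|\ell'-\ell|)/\ell$. Hence \textit{(\ref{main}) holds for the rejuvenating junction if $\phi(k^2)$ is replaced by $k^2$ in (\ref{Pstar}), with $\ell$ and $\clR$ unchanged.}

\subsection{The mean squared displacement}

We now prove (\ref{MSD}), with no restriction on $U/R^2$. Up to time $t$, the mean physical time spent at operational times below $u$ is $\av{\min(S(u),t)}$. Adding the contributions of the drift and of the jumps of $S$, one finds its derivative in $u$:
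\[
\omega(u)=\big\langle m(t-S(u))\,\mathbf 1\{S(u)<t\}\big\rangle .
\]
Therefore $\av{x^2}=2\av{T_t}=2\int_0^\infty q\,\omega\,du$, and $\int_0^\infty\omega\,du=t$.

Put $\lambda=1/U$. The definitions give $\lambda\le m(t)/t\le2\lambda$. Eq.~(\ref{pass}) gives $\omega(u)\le m(t)\min(1,e^{1-\lambda u})$. Concavity gives $m(t-v)\ge m(t)(1-v/t)$, and so
\[
\frac{\omega(u)}{m(t)}\ge1-\frac1t\int_0^u\omega\,du'\ge1-2\lambda u .
\]
These bounds imply $|\omega(u)/m(t)-e^{-\lambda u}|\le C\lambda ue^{-\lambda u}$. Together with (\ref{q}), this yields
\begin{equation}\label{MSD2}
\av{T_t}-\frac t{R^2}=m(t)\Big[\tilde q(\lambda)-\frac1{\lambda R^2}+O(1)\Big].
\end{equation}
The term of order $k^2$ in (\ref{exact}), taken for $\phi(s)=s$, shows that $\tilde q=\chi_b/(\lambda\chi)$. Thus
\[
\tilde q(\lambda)=\frac{I_1(a)}a\Big[K_0(a)+I_0(a)\frac{K_1(aR)}{I_1(aR)}\Big],\qquad a=\sqrt\lambda .
\]
For $aR\ge1$, the bracket in (\ref{MSD2}) is therefore $\frac14\ln U+O(1)$. For $aR\le1$ we use $K_1(v)/I_1(v)=2/v^2+\ln v+O(1)$, valid for $v\le1$, and the bracket is $\frac12\ln R+O(1)$. In both cases it equals $\ell+O(1)$, which is (\ref{MSD}).

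For infinite discs it follows that \textit{the MSD is of order $\ln t$ if and only if the mean waiting time $m(\infty)$ is finite.} If it is finite, then $U\sim t/m(\infty)$ and $\av{x^2}\sim\frac12m(\infty)\ln t$. If it is infinite, then $m\ell/\ln t\to\infty$, because at each $t$ either $U\ge\sqrt t$ or $m\ge\sqrt t$.

For finite discs, the term $2t/R^2$ takes over when $U$ is of order $R^2\ln R$. This is later than the time at which the rim is reached, where $U\sim R^2$. For normal diffusion the MSD has a plateau of height $D^{-1}\ln R$ between these two times.

\section{Subdiffusion in discs}\label{sec:AD}

Consider the kernel of Ref.~\cite{IM}. After a choice of units for $t$ and $x$ it reads $\phi(s)=s^\alpha$, with $0<\alpha<1$. Then $\clR(\mu,t)=E_\alpha(-\mu t^\alpha)$ is a Mittag-Leffler function. In this section constants may depend on $\alpha$. Put $w=\ell^{1/(2\alpha)}$ and $\vartheta=t^\alpha/(R^2\ell)$. Eq.~(\ref{Pstar}) becomes
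\begin{equation}\label{scaling}
\bar P_*(k/w,t)=\frac1{1+|k|^{2\alpha}}\,E_\alpha\Big(-\frac{\vartheta|k|^{2\alpha}}{1+|k|^{2\alpha}}\Big).
\end{equation}
For $\vartheta\to0$ this is the Linnik law. Its pdf is $\Lambda(\xi)=\av{g(\xi,Z_1)}$, where $Z_1=S'(e_1)$ and $\Prob\{Z_1>v\}=E_\alpha(-v^\alpha)\sim v^{-\alpha}/\Gamma(1-\alpha)$. For $\vartheta\to\infty$ the limit is $E_\alpha(-|k|^{2\alpha})$ on the scale $t^{1/2}R^{-1/\alpha}$. It is not Gaussian although the MSD is linear, in line with weak ergodicity breaking \cite{BB}.

From now on $R=\infty$, so that $\ell=\frac\alpha4\ln t$.

\subsection{Trajectories and moments}

By (\ref{main}), $|\av{e^{-sT_t}}-1/(1+\ell s^\alpha)|\le C/\ell$ for all $s>0$. Take $s=\ell^{-(1\pm\epsilon)/\alpha}$ with $0<\epsilon<1$. Markov's inequality shows that $T_t$ lies between $\ell^{(1-\epsilon)/\alpha}$ and $\ell^{(1+\epsilon)/\alpha}$, except with probability $C\ell^{-\epsilon}$. These probabilities are summable over the times at which $\ell=e^n$. The Borel-Cantelli lemma and the monotonicity of $T_t$ give $\ln T_t/\ln\ln t\to1/\alpha$ almost surely. By the laws of the iterated logarithm of Khinchin and Chung, $\ln\max_{\tau\le T}|B(\tau)|/\ln T\to1/2$. Hence, \textit{with probability one,}
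\begin{equation}\label{as}
\max_{t'\le t}|x(t')|=(\ln t)^{1/(2\alpha)+o(1)} .
\end{equation}

In (\ref{moments}), $Z$ has the law of $w^2Z_1$, and $Z_1$ has the law of $e_1^{1/\alpha}S'(1)$. Using the moments of the stable law for $p<\alpha$, and the tail of $Z_1$ for $p\ge\alpha$, one obtains
\begin{equation}\label{bifractal}
\av{T_t^p}\sim
\begin{cases}
\dfrac{\Gamma(1+p/\alpha)\Gamma(1-p/\alpha)}{\Gamma(1-p)}\,\ell^{p/\alpha},&0<p<\alpha,\\[2ex]
\dfrac{\alpha}{\Gamma(1-\alpha)}\,\ell\ln t,&p=\alpha,\\[2ex]
\dfrac{p}{(p-\alpha)\Gamma(1-\alpha)}\,\ell\,t^{p-\alpha},&p>\alpha .
\end{cases}
\end{equation}
Thus all moments of $|x|$ up to order $2\alpha$ are ultra-slow. The MSD of Ref.~\cite{IM} is the case $p=1$.

The case $p=2$ gives $\av{x^4}\propto t^{2-\alpha}\ln t$. The propagators of Refs.~\cite{IM,DS} have the form $1/[s+{\rm const}\cdot k^2s^\alpha\ln(1/s)]$ at small $s$, which gives $\av{x^4}\propto t^{2-2\alpha}\ln^2t$. They reproduce the MSD of the walk, but not its distribution.

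Ref.~\cite{DS} also considers an independent axial motion whose MSD after a running time $T$ is $T^\beta$. The MSD of the comb is then $\av{T_t^\beta}$, which is given by (\ref{bifractal}). It was estimated there by $\av{T_t}^\beta$. For $\beta=\alpha$ that estimate is $t^{\alpha(1-\alpha)}\ln^\alpha t$, whereas the true growth is $\ln^2t$.

\subsection{The tails of the distribution}

The $L^1$ bound does not resolve the rare particles that produce the MSD. Put $\eta=x^2/4t$, and let $\Gamma(\cdot,\eta)$ be the upper incomplete gamma function. We show that \textit{for every $\epsilon>0$, as $t\to\infty$, uniformly in $|x|\ge\epsilon w$,}
\begin{equation}\label{pointwise}
P_1(x,t)\sim\frac{\Lambda(x/w)}{w\,\Gamma(\alpha+\frac12)}
\left[\Gamma\big(\alpha+\tfrac12,\eta\big)
+\frac{\eta^{\alpha+1/2}e^{-\eta}}{\alpha}\,
\frac{\Phi_d(1/t)}{\Phi_d((1+\eta)/t)}\right].
\end{equation}
Here $\Phi_d(s)=2s^{\alpha/2}K_1(s^{\alpha/2})/K_0(s^{\alpha/2})$. It suffices to prove this along sequences on which $|x|/w$ and $\eta$ have finite or infinite limits.

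Suppose first that $|x|/w\to\xi\in(0,\infty)$. Then $\eta\to0$, and the bracket tends to $\Gamma(\alpha+\frac12)$. By (\ref{main}), $T_t/w^2\to Z_1$ in law. The function $g$ is bounded and uniformly continuous when its first argument stays away from zero. Therefore $wP_1=\av{g(x/w,T_t/w^2)}\to\Lambda(\xi)$, as required.

Now let $|x|/w\to\infty$. For $0<\tau<t$ define $\Psi(\tau)$ by
\begin{equation}\label{tail}
\Prob\{T_t>\tau\}=\Psi(\tau)\,\frac{\av{N_{t-\tau}}}{\Gamma(1-\alpha)\,\tau^\alpha}.
\end{equation}
By (\ref{Will}) and (\ref{pass}), $\Psi$ is bounded. We claim that $\Psi\to1$ along any sequence with $\tau/w^2\to\infty$. Write $N=N_{t-\tau}$. Eq.~(\ref{pass}) gives $\av N\le C\ell=o(\tau^\alpha)$ and $\av{N^2}\le C\av N^2$. So, for every $s>0$,
\[
\frac{\tau^\alpha}{\av N}\int_0^\infty e^{-sv}\,\Prob\{H_b(N)>v\tau\}\,dv
=\frac{\tau^\alpha\av{1-e^{-N\Phi_b(s/\tau)}}}{s\av N}\to s^{\alpha-1}.
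\]
The limit is the transform of $v^{-\alpha}/\Gamma(1-\alpha)$. The continuity theorem \cite[XIII.1]{Fel} and monotonicity in $v$ give pointwise convergence, and $v=1$ is the claim.

Insert (\ref{tail}) in $P_1=\int_0^t\partial_\tau g(x,\tau)\Prob\{T_t>\tau\}\,d\tau$ and substitute $v=x^2/4\tau$. This gives $P_1=4^\alpha{\cal I}/[\sqrt\pi\,\Gamma(1-\alpha)|x|^{1+2\alpha}]$, where
\[
{\cal I}=\int_\eta^\infty\big(v-\tfrac12\big)v^{\alpha-1/2}e^{-v}\,
\Psi(x^2/4v)\,\av{N_{t(1-\eta/v)}}\,dv .
\]
The same substitution, with the tail of $Z_1$, gives
\[
\Lambda(\xi)\sim\frac{4^\alpha\alpha\,\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(1-\alpha)\,|\xi|^{1+2\alpha}},\qquad|\xi|\to\infty .
\]
We also use the identity
\begin{equation}\label{renewal}
\int_0^\infty e^{-v}\av{N_{\theta v}}\,dv=1/\Phi_d(1/\theta),
\end{equation}
which, by the Tauberian theorem, implies $\av{N_t}\sim1/\Phi_d(1/t)\sim\ell$.

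If $\eta$ has a finite limit, dominated convergence gives
\[
{\cal I}\sim\ell\int_\eta^\infty\big(v-\tfrac12\big)v^{\alpha-1/2}e^{-v}\,dv
=\ell\Big[\alpha\,\Gamma\big(\alpha+\tfrac12,\eta\big)+\eta^{\alpha+1/2}e^{-\eta}\Big].
\]
The ratio of the two values of $\Phi_d$ in (\ref{pointwise}) tends to one, so (\ref{pointwise}) follows.

If $\eta\to\infty$, put $v=\eta+v'$ and $\theta=t/(1+\eta)$, and factor out $\eta^{\alpha+1/2}e^{-\eta}$. The index of $N$ is then $tv'/(\eta+v')\le2\theta v'$. By (\ref{pass}) and concavity, $\av{N_{2\theta v'}}\le C(1+v')/\Phi_d(1/\theta)$. Hence large $v'$ contribute a uniformly small multiple of $1/\Phi_d(1/\theta)$, both here and in (\ref{renewal}). For bounded $v'$ we have $\Psi\to1$, and the index is $\theta v'[1+o(1)]$, uniformly. Now $\av{N_v}$ increases in $v$, and multiplying $\theta$ by $1+o(1)$ changes (\ref{renewal}) by a factor $1+o(1)$, again by concavity. Therefore
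\[
{\cal I}\sim\eta^{\alpha+1/2}e^{-\eta}/\Phi_d(1/\theta).
\]
This is the second term of (\ref{pointwise}). The first term is negligible: it is of order $\eta^{\alpha-1/2}e^{-\eta}$, while the ratio of the values of $\Phi_d$ is at least $(1+\eta)^{-\alpha}$ by the concavity of $\chi_d$. The proof of (\ref{pointwise}) is complete.

The pdf thus consists of an ultra-slow core of width $w$, a tail proportional to $|x|^{-1-2\alpha}\ln t$, and a Gaussian cutoff at $|x|\sim\sqrt t$. A fraction of order $t^{-\alpha}\ln t$ of the particles lies at distances of order $\sqrt t$. These particles account for the MSD $\sim t^{1-\alpha}\ln t$.

\section{Conclusion}

Eq.~(\ref{Pstar}) describes transport along the backbone of the cylindrical comb for every kernel (\ref{phi}), for finite or infinite discs, and through the whole crossover between them. The error is of order $1/\ell$, so the formula is accurate when the explored part of a disc is much wider than the backbone. For narrow discs one has to use the exact transform (\ref{exact}).

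The two modifications considered in Ref.~\cite{IM} act differently. A finite radius ends ultra-slow spreading when $U(t)$ reaches the order of $R^2\ln R$. Subdiffusion in infinite discs does not end it. The moments of order above $2\alpha$ acquire a power law, but the bulk of the distribution, the lower moments and almost every trajectory grow as powers of $\ln t$. A measurement of the median displacement would therefore show ultra-slow diffusion in the same system whose MSD shows enhanced subdiffusion.

\end{document}
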